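# The level of a Zariski dense group in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detinko, Flannery and Hulpke compute the level $M$ of a Zariski dense subgroup of $\mathrm{SL}_n(\mathbb Z)$ or $\mathrm{Sp}_n(\mathbb Z)$ by factoring integers and computing in finite matrix groups. We show that integer linear algebra alone determines $M$ up to squaring. For any fixed simply connected semisimple group, a deterministic polynomial-time algorithm finds $\widehat M$ with $M\mid\widehat M\mid cM^2$, where $c$ is a constant. The exponent 2 is optimal under the decisional composite residuosity assumption. In particular, level and index are bounded by a polynomial in the entries of the generators. For $\mathrm{SL}_n$ and $\mathrm{Sp}_n$ we also give a version that is polynomial in $n$, and for fixed $n$ we compute the exact level in randomized polynomial time with factoring and discrete logarithm oracles.

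## 1. Introduction

Let $G\le \mathrm{GL}_n$ be a nontrivial connected, simply connected, semisimple group over $\mathbb Q$. Put
$$\Gamma=G(\mathbb Z),\quad G_p=G(\mathbb Z_p),\quad \mathfrak g=\mathrm{Lie}(G)\cap M_n(\mathbb Z),\quad \mathfrak g_p=\mathfrak g\otimes\mathbb Z_p .$$
Let $G_p(m)$ consist of the elements of $G_p$ congruent to $1$ modulo $m\mathbb Z_p$.

Throughout, $H=\langle S\rangle\le\Gamma$ is Zariski dense in $G$, the set $S=S^{-1}$ is finite, and $\|S\|$ is the largest absolute value of an entry of a matrix in $S$. By strong approximation [MVW], the closure $\widehat H$ of $H$ in $\prod_pG_p$ is open. The **level** $M=M(H)$ is the least positive integer with $\prod_pG_p(M)\le\widehat H$.

The **classical case** is $G=\mathrm{SL}_n$ with $n\ge3$, or $G=\mathrm{Sp}_n$ with $n\ge4$. There, by the congruence subgroup property, $\mathrm{cl}(H)=\Gamma\cap\widehat H$ is the smallest finite-index subgroup containing $H$, and $M$ is the level of its maximal principal congruence subgroup.

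### Previous results

In the classical case, Detinko, Flannery and Hulpke [DFH1, Theorems 2.22 and 3.12] compute $M$ from its set of prime divisors, by raising exponents until certain indices stabilize. They find the primes by factoring a determinant. This step needs a transvection in $H$, and odd $n$ if $G=\mathrm{SL}_n$.

They later removed these restrictions for $\mathrm{SL}_n$ [DFH2, DFH3] and allowed denominators [DFH4]. Most recently they computed quotients modulo maximal ideals over number fields, in prime degree [DFH5]. To my knowledge, no running-time bound is known for these algorithms.

Breuillard [Br, §2] bounds the primes modulo which $H$ fails to surject by a polynomial in $\|S\|$. This does not bound their exponents in $M$. The closest structural result is due to Finis and Lapid [FL]. They show that, up to bounded index, a subgroup of $G_p$ of level $p^k$ lies in a proper algebraic subgroup modulo $p^{\lceil\varepsilon k\rceil}$. Their result concerns one prime at a time, and $\varepsilon=\varepsilon(G)$ is unspecified.

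### New results

Let $\mathcal P_d(k)$ be the space of functions on $\mathrm{GL}_n$ given by polynomials over $k$ of degree at most $d$ in the entries of $g$ and $g^{-1}$. Write $\partial_Xf=\frac{d}{dt}f(1+tX)|_{t=0}$.

**Definition.** $D_d=D_d(H)$ is the least positive integer $D$ such that $D\,\partial_Xf\in\mathbb Z$ for every $X\in\mathfrak g$ and every $f\in\mathcal P_d(\mathbb Q)$ with $f(H)\subseteq\mathbb Z$.

Fix $b\ge1$ with $b\mathfrak g\subseteq[\mathfrak g,\mathfrak g]$. In the classical case one can take $b=1$ for $\mathrm{SL}_n$ and $b=2$ for $\mathrm{Sp}_n$.

**Theorem A.** There are positive integers $d,c,C$, depending only on $G\le\mathrm{GL}_n$, such that for every $H$,
$$D_d\mid cM\qquad\text{and}\qquad M\mid bD_d^{\,2}.$$
The integer $\widehat M=bD_d^2$ satisfies $M\mid\widehat M\mid bc^2M^2$ and is computable from $S$ in deterministic polynomial time. Both $M$ and $[\prod_pG_p:\widehat H]$ are at most $(2\|S\|)^C$.

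In particular, for $n\ge3$, a finite-index subgroup of $\mathrm{SL}_n(\mathbb Z)$ has index bounded by a polynomial in the entries of any generating set.

**Theorem B.** In the classical case, with $c_n=\prod_{p\le2n}p^{11n^2}$,
$$D_6\mid 60M\qquad\text{and}\qquad M\mid c_nD_6^{\,10}.$$
A prime $p\ge7$ divides $M$ if and only if it divides $D_6$. The integer $D_6$ is computable in deterministic polynomial time with $n$ part of the input, and $\log M=O(n^{24}\log(n\|S\|))$.

**Theorem C.** In the classical case with $n$ fixed, the exact level $M$, the index $[\Gamma:\mathrm{cl}(H)]$, and membership in $\mathrm{cl}(H)$ are computable in Monte Carlo polynomial time, given oracles for factoring and for discrete logarithms in finite fields. Hence they are computable in quantum polynomial time.

Paillier's *decisional composite residuosity* (DCR) assumption [Pa] concerns RSA moduli $N$ with $\gcd(N,\varphi(N))=1$. It says that no randomized polynomial-time algorithm distinguishes a random $N$th power in $(\mathbb Z/N^2)^\times$ from a random element.

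**Theorem D.** Fix a classical $G$. The following hold even if $H$ is required to have finite index.

1. For every $d$ and all large primes $p$ there is an $H$ with $M=p^2$ and $D_d=O_{G,d}(p)$. So the exponent 2 in Theorem A cannot be lowered.
2. Under DCR, for any $\varepsilon,c>0$, no randomized polynomial-time algorithm outputs a number in $[M,cM^{2-\varepsilon}]$.
3. Factoring reduces in randomized polynomial time to computing $[\Gamma:H]$.

These are complexity results. The degree $d$ in Theorem A is very large, and I make no claim of practical speed.

The main step is an integral, adelic form of Chevalley's theorem that a linear Lie algebra and its algebraic hull have the same derived algebra [Bo, Corollary 7.9]. The use of the adjoint enveloping algebra goes back to [MVW]. The use of Jordan-type theorems to separate primes is in the spirit of Serre [Se].

## 2. The invariant $D_d$

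Let $\mathbf m(g)$ be the vector of all $r=\binom{2n^2+d}{d}$ monomials of degree at most $d$ in the entries of $g$ and $g^{-1}$. Put $A=\sum_{h\in H}\mathbb Z\,\mathbf m(h)\subseteq\mathbb Z^r$.

A polynomial vanishing on $H$ vanishes on $G$, so $\partial_X\mathbf m\in\mathbb QA$ for $X\in\mathfrak g$. By lattice duality, $D_d$ exists and is the least positive $D$ with
$$D\,\partial_X\mathbf m\in A\quad\text{for all }X\in\mathfrak g.\tag{1}$$

**Lemma 2.1.** We have $D_d\le r^r(n\|S\|)^{dr^2}$. For fixed $d$, one can compute $D_d$ from $n$, $S$ and a basis of $\mathfrak g$ in deterministic polynomial time.

*Proof.* We have $\mathbf m(sg)=\rho(s)\mathbf m(g)$, where $\rho(s)$ is the integer matrix induced by the substitution $(x,y)\mapsto(sx,ys^{-1})$. Thus $A$ is the smallest lattice that contains $\mathbf m(1)$ and is stable under $\rho(S)$.

Search breadth first, keeping a word only when its vector is linearly independent of those already kept. This finds words $h_1,\dots,h_t$ of length less than $r$ such that the $\mathbf m(h_i)$ form a basis of $\mathbb QA$. Let $\Delta$ be the absolute value of a nonzero $t\times t$ minor of these vectors. Then $\Delta\le r^r(n\|S\|)^{dr^2}$.

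Use coordinates in this basis. By Cramer's rule, $\mathbb QA\cap\mathbb Z^r$ lies in $\Delta^{-1}\mathbb Z^t$. Hence $\mathbb Z^t\subseteq A\subseteq\Delta^{-1}\mathbb Z^t$. Also $D_d\mid\Delta$, since $\partial_X\mathbf m\in\mathbb Z^r$.

Start with $A_0=\mathbb Z^t$ and put $A_{i+1}=A_i+\sum_{s\in S}\rho(s)A_i$. This reaches $A$ within $t\log_2\Delta$ steps. Store $\Delta A_i$ in Hermite normal form, whose entries are at most $\Delta$. Each step takes polynomial time [KB]. Finally, $D_d$ is the least common denominator of the coordinates of the $\partial_X\mathbf m$ in a basis of $A$, as $X$ runs through a basis of $\mathfrak g$. ∎

We will use the following fact several times. A polynomial of degree at most $s$ that maps $\mathbb Z_p$ to $\mathbb Z_p$ is a $\mathbb Z_p$-combination of the $\binom ti$ with $i\le s$. So its coefficients lie in $\frac1{s!}\mathbb Z_p$. The same bound holds in several variables, with $s$ the total degree.

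Write $H_p$ for the closure of $H$ in $G_p$, which is the projection of $\widehat H$.

**Lemma 2.2.** Every prime $p\le d$ divides $D_d$. Moreover $D_d\mid cM$ for some positive integer $c=c(G,d)$.

*Proof.* Choose $X\in\mathfrak g$ with an entry $X_{ij}$ prime to $p$, and put $y=(g-1)_{ij}$. Then $f=(y^p-y)/p$ is integer-valued on $H$, and $\partial_Xf=-X_{ij}/p$. This proves the first claim.

The group $G$ is unirational over $\mathbb Q$ [Bo, Theorem 18.2]. Take a rational point where a dominant rational map from affine space to $G$ is smooth. Translate its image to $1$ and restrict to lines through the point. We get finitely many rational curves $\gamma$ in $G$ with $\gamma(0)=1$, whose tangent vectors $X=\gamma'(0)$ span $\mathrm{Lie}(G)$.

After rescaling $t$, we may write $\gamma(t)^{\pm1}=P_\pm(t)/q(t)$ with integer coefficients, $q(0)=1$ and $P_\pm(0)=1$. The vectors $X$ then span a fixed finite-index sublattice of $\mathfrak g$.

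Let $f\in\mathcal P_d(\mathbb Q)$ be integer-valued on $H$. We may assume $f(1)=0$. Then $F(t)=q(t)^df(\gamma(t))$ is a polynomial with $F'(0)=\partial_Xf$. Choose $s=s(G,d)$ bounding the degrees of $F$ and $q$. If $t\in M\mathbb Z_p$ and $q(t)$ is a unit, then $\gamma(t)\in G_p(M)\le H_p$, so $F(t)\in\mathbb Z_p$. There are three cases.

- If $p\mid M$, this applies to all $t\in M\mathbb Z_p$, so $s!\,MF'(0)\in\mathbb Z_p$.
- If $p\nmid M$ and $p\le2s$, it applies to all $t\in p\mathbb Z_p$, so $s!\,pF'(0)\in\mathbb Z_p$.
- If $p\nmid M$ and $p>2s$, it applies on more than $s$ residue classes. Lagrange interpolation gives $F\in\mathbb Z_p[t]$.

Hence $s!\,(2s)!\,M\,\partial_Xf\in\mathbb Z$ for each of our vectors $X$, and the second claim follows. ∎

## 3. An integral Chevalley theorem

In §§3–4, "bounded" means bounded in terms of $n$ alone. For a closed subgroup $B\le\mathrm{GL}_n(\mathbb Z_p)$, define
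$$L_d(B)=\{X\in M_n(\mathbb Z_p):\ \partial_Xf\in\mathbb Z_p\text{ for all }f\in\mathcal P_d(\mathbb Q_p)\text{ with }f(B)\subseteq\mathbb Z_p\}.$$
This module decreases as $d$ grows. By duality, $X\in L_d(B)$ if and only if there are finitely many $a_h\in\mathbb Z_p$, $h\in B$, with
$$\partial_Xf=\sum_h a_hf(h)\quad\text{for all }f\in\mathcal P_d(\mathbb Q_p).\tag{2}$$
In particular, (1) gives
$$D_d\,\mathfrak g_p\subseteq L_d(H_p).\tag{3}$$

The next lemma lets us pass to subgroups of bounded index without losing any power of $p$.

**Lemma 3.1.** If $K\le B$ is closed of index at most $J$, then $L_{2^Jd}(B)\subseteq L_d(K)$.

*Proof.* Let $f\in\mathcal P_d(\mathbb Q_p)$ satisfy $|f|\le1$ on $K$. We may assume $f(1)=0$. Suppose $R=\max_B|f|>1$, attained at $x_0$. Put
$$\phi(x)=f(x_0x^{-1})/f(x_0).$$
Then $\phi\in\mathcal P_d(\mathbb Q_p)$ and $\phi(1)=1$. Also $|\phi|\le1$ on $B$, and $|\phi|\le1/R$ on $Kx_0$.

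So $f\phi\in\mathcal P_{2d}(\mathbb Q_p)$ vanishes at $1$ and has the same derivative there as $f$. It is bounded by $1$ on $Kx_0$ and on every coset where $f$ was. After at most $J$ such steps we obtain a function in $\mathcal P_{2^Jd}(\mathbb Q_p)$ that is integral on $B$ and has the same derivative at $1$ as $f$. ∎

We use two published results about closed subgroups of $\mathrm{GL}_m(\mathbb Z_p)$. "Residually" means "modulo $p$".

**(U)** [DDMS, Theorems 3.10, 4.5, 5.2 and 9.10, Corollary 7.14]; see also [FL, §2.2]. Every closed subgroup has an open uniform subgroup $K\le1+p^2M_m(\mathbb Z_p)$, of index bounded in terms of $m$ and $p$. The set $\mathfrak k=\log K$ is a $\mathbb Z_p$-Lie algebra with $[\mathfrak k,\mathfrak k]\subseteq2p\,\mathfrak k$.

**(N)** The $p$-adic Nori correspondence [FL, §3], applied to $\mathrm{SL}_{m+1}\supset\mathrm{GL}_m$. Let $p$ be large in terms of $m$. Consider the closed subgroups topologically generated by residually unipotent elements, and the $\mathbb Z_p$-Lie subalgebras of $M_m(\mathbb Z_p)$ spanned by residually nilpotent elements. The following maps between them are mutually inverse bijections. A group goes to the span of the logarithms of its residually unipotent elements. An algebra goes to the closed group generated by the exponentials of its residually nilpotent elements.

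Fix $p_0>\max(2(n+2)^2,\ 2\,n!+1)$ such that (N) holds for $m=n+1$ and all $p>p_0$. Call a matrix over $\mathbb Z_p$ **small** if either

- $p\le p_0$ and it is zero modulo $p^2$, or
- $p>p_0$ and it is residually nilpotent.

The exponential of a small matrix converges and generates a pro-$p$ group.

**Lemma 3.2.** Let $m=n+1$. Every closed $\widetilde B\le\mathrm{GL}_m(\mathbb Z_p)$ has an open subgroup $K$ of bounded index, a closed normal subgroup $K^+$ of $K$, and a $K$-stable module $\mathfrak k\subseteq M_m(\mathbb Z_p)$ spanned by logarithms of elements of $K$, such that:

(a) $K/K^+$ is finite abelian of order prime to $p$;

(b) $\exp Z\in K$ for every small $Z\in\mathfrak k$;

(c) if $X\in M_m(\mathbb Z_p)$ and $[X,\mathfrak k]\subseteq\mathfrak k$, then $uXu^{-1}-X\in\mathfrak k$ for all $u\in K^+$.

*Proof.* For $p\le p_0$, take $K=K^+$ and $\mathfrak k$ from (U). Then (a) and (b) hold.

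For $p>p_0$, let $K^+$ be the closed subgroup generated by the residually unipotent elements of $\widetilde B$, and let $\mathfrak k$ correspond to it under (N). The normal subgroup $K^+$ contains a Sylow pro-$p$ subgroup $P$ of $\widetilde B$. By the Frattini argument, $\widetilde B=K^+N_{\widetilde B}(P)$. By Schur–Zassenhaus, $N_{\widetilde B}(P)=P\rtimes C$ with $C$ finite of order prime to $p$. Jordan's theorem gives an abelian subgroup $C_0\le C$ of bounded index. Put $K=K^+C_0$. Then (a) holds, and (N) gives (b).

For (c), the elements $u\in K$ with $uXu^{-1}-X\in\mathfrak k$ form a closed subgroup. So it suffices to treat $u=\exp Y$ with $Y\in\mathfrak k$ small. Then
$$uXu^{-1}-X=\sum_{i\ge0}\frac{(\operatorname{ad}Y)^i}{(i+1)!}\,[Y,X],$$
where $[Y,X]\in\mathfrak k$ and $v_p((i+1)!)\le\lfloor i/(p-1)\rfloor$.

Every term lies in $\mathfrak k$ provided $(\operatorname{ad}Y)^{p-1}\mathfrak k\subseteq p\mathfrak k$. For $p\le p_0$ this follows from (U). For $p>p_0$ it holds because $\operatorname{ad}Y$ is topologically nilpotent and $\mathfrak k$ has rank at most $m^2\le p-1$. ∎

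For a module $L$ of matrices, $[L,L]$ denotes the span of the brackets of its elements.

**Proposition 3.3.** There is $d_1=d_1(n)$ with the following property. Let $p$ be any prime, let $B\le\mathrm{GL}_n(\mathbb Z_p)$ be closed, and put $L=L_{d_1}(B)$. Then $\exp Z\in\overline{[B,B]}$ for every small $Z\in[L,L]$.

*Proof.* Let $\chi:B\to\mathbb Z/p^a$ be a continuous homomorphism, possibly trivial. We show that $\exp Z\in B$ and $\chi(\exp Z)=0$. This suffices, because such $\chi$ separate the points of the pro-$p$ part of $B/\overline{[B,B]}$.

Encode $\chi$ in the closed group
$$\widetilde B=\{\operatorname{diag}(h,\exp(p^2t)):\ h\in B,\ t\in\mathbb Z_p,\ t\equiv\chi(h)\bmod p^a\}.$$
Take $K,K^+,\mathfrak k$ from Lemma 3.2, with $[\widetilde B:K]\le J=J(n)$. The projection $K_0$ of $K$ to $B$ has index at most $J$. Put $d_1=2^{J+1}$. Then $L\subseteq L_2(K_0)$ by Lemma 3.1.

The block diagonal algebra $\mathfrak e=M_n(\mathbb Z_p)\oplus\mathbb Z_p$ contains $K$ and $\mathfrak k$. Let $I\subseteq\operatorname{End}(\mathfrak e)$ be the $\mathbb Z_p$-span of the operators $\operatorname{Ad}h-1$ for $h\in K$. It is closed under products and under conjugation by $K$. Therefore
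$$\Lambda=\{X\in\mathfrak e:\operatorname{ad}X\in I\}$$
is a $K$-stable Lie algebra.

Let $X\in L$. Apply (2) for $K_0$ to the constant function $1$ and to the entries of $gYg^{-1}$. This gives $[X,Y]=\sum a_h(hYh^{-1}-Y)$ for all $Y\in M_n(\mathbb Z_p)$. Since $K$ acts trivially on the second summand of $\mathfrak e$, we get $L\oplus0\subseteq\Lambda$.

As $\mathfrak k$ is $K$-stable, $[\Lambda,\mathfrak k]\subseteq\mathfrak k$. So $\overline\Lambda=\Lambda/(\Lambda\cap\mathfrak k)$ is a Lie algebra. By (c), $K$ acts on it through the abelian group $F=K/K^+$. Each inner derivation of $\overline\Lambda$ is a linear combination of the operators $\sigma-1$ with $\sigma\in F$, so it commutes with $F$. Thus, for $X\in\overline\Lambda$ and $\sigma\in F$,
$$\operatorname{ad}(\sigma X)=\sigma(\operatorname{ad}X)\sigma^{-1}=\operatorname{ad}X.$$

Since $p\nmid|F|$, averaging gives $\operatorname{ad}X=\operatorname{ad}X_0$ with $X_0$ fixed by $F$. Every inner derivation kills $X_0$, so $X_0$ is central. Hence $\overline\Lambda$ is abelian, that is, $[\Lambda,\Lambda]\subseteq\mathfrak k$.

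It follows that $Z\oplus0$ is a small element of $\mathfrak k$. By (b), $\operatorname{diag}(\exp Z,1)\in\widetilde B$. This says that $\exp Z\in B$ and $\chi(\exp Z)=0$. ∎

## 4. Separating the primes, and proof of Theorem A

Put $N_p=\widehat H\cap G_p$, where $G_p$ is viewed as a factor of the product. This is a closed normal subgroup of $H_p$. The level is governed by $N_p$: the exponent $v_p(M)$ is the least $i$ with $G_p(p^i)\le N_p$.

By Goursat's lemma, $H_p/N_p$ is a section of $\Omega=\prod_{q\ne p}\mathrm{GL}_n(\mathbb Z_q)$. Here a section is a continuous quotient of a closed subgroup. Put $e=n!$.

**Lemma 4.1.** Let $R$ be a section of $\Omega$.

(i) If $R$ is pro-$p$, then $x^e$ and $y^e$ commute for all $x,y\in R$.

(ii) If $p>n$ and $R$ has a normal Sylow pro-$p$ subgroup $P$, then $P$ is abelian and is centralized by $x^e$ for every $x\in R$.

*Proof.* Write $R$ as a quotient of a closed $\widetilde R\le\Omega$, and let $\widetilde P$ be a Sylow pro-$p$ subgroup of $\widetilde R$. Each projection $\widetilde P_q$ is a finite $p$-group, hence monomial over $\overline{\mathbb Q}_q$. Its $e$th powers are therefore simultaneously diagonal. This proves (i).

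If $p>n$, every element of $\widetilde P$ is an $e$th power, so $\widetilde P$ is abelian. By the Frattini argument, $x\in R$ lifts to some $\tilde x$ normalizing $\widetilde P$. The component $\tilde x_q$ permutes the at most $n$ joint eigenspaces of $\widetilde P_q$. So $\tilde x_q^{\,e}$ preserves each of them and centralizes $\widetilde P_q$. ∎

**Lemma 4.2.** The group $Q=H_p/N_p$ has an open abelian subgroup of bounded index.

*Proof.* Suppose $p\le p_0$. Take a uniform $K\le H_p$ from (U). Its $e$th powers form an open subgroup of index at most $e^{n^2}$ in $K$. The image of this subgroup in $Q$ is abelian by Lemma 4.1(i).

Suppose $p>p_0$. Apply the Larsen–Pink theorem [LP, Theorem 0.2] to the image of $H_p$ in $\mathrm{GL}_n(\mathbb F_p)$, and take preimages. This gives open normal subgroups $B_3\le B_2\le B_1$ of $H_p$ such that:

- $[H_p:B_1]$ is bounded;
- $B_1/B_2$ is a direct product of simple groups of Lie type in characteristic $p$;
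- $B_2/B_3$ is abelian of order prime to $p$;
- $B_3$ is pro-$p$.

Let $Q_i$ be the image of $B_i$ in $Q$. If $Q_1\ne Q_2$, then $\mathrm{PSL}_2(\mathbb F_p)$ is a section of $Q$, and so is its Borel subgroup. The Borel subgroup has an element acting on its normal Sylow $p$-subgroup with order $(p-1)/2>e$. This contradicts Lemma 4.1(ii). Hence $Q_1=Q_2$.

Write $B_2=B_3\rtimes C$. The group $C$ is a finite abelian subgroup of $\mathrm{GL}_n(\mathbb Q_p)$, so it is generated by $n$ elements. Thus $B_3C^e$ has index at most $e^n$ in $B_2$. Its image in $Q$ is abelian, by Lemma 4.1(ii) applied to $Q_2$. ∎

**Proposition 4.3.** There is $d_2=d_2(n)$ with the following property. If $d\ge d_2$, $p$ is any prime and $L=L_d(H_p)$, then $\exp Z\in N_p$ for every small $Z\in[L,L]$.

*Proof.* Lemma 4.2 gives an open $B\le H_p$ of index at most $J'=J'(n)$ with $\overline{[B,B]}\le N_p$. Take $d_2=2^{J'}d_1$. Then $L\subseteq L_{d_1}(B)$ by Lemma 3.1, and Proposition 3.3 applies. ∎

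**Proof of Theorem A.** For almost all $p$, the group $G$ is smooth over $\mathbb Z_p$ with simply connected semisimple reduction. Then $G(\mathbb F_p)$ is generated by unipotent elements [St, Theorem 12.4], so $G_p$ is generated by residually unipotent elements. Choose $d\ge\max(d_2,p_0,b)$ so that this holds for all $p>d$.

Put $D=D_d$. By (3), $bD^2\mathfrak g_p\subseteq[L_d(H_p),L_d(H_p)]$. So Proposition 4.3 gives
$$\exp Z\in N_p\quad\text{for every small }Z\in bD^2\mathfrak g_p .$$

If $p\mid D$, then $p^2\mid bD^2$, so every element of $bD^2\mathfrak g_p$ is small. Hence $G_p(bD^2)=\exp(bD^2\mathfrak g_p)\le N_p$.

If $p\nmid D$, then $p>d$ by Lemma 2.2, so $bD^2\mathfrak g_p=\mathfrak g_p$. Let $u\in G_p$ be residually unipotent. Then $\log u$ is small. It lies in $\mathfrak g_p$ because $p^i\log u=\log u^{p^i}\in\mathfrak g_p$ for large $i$. Hence $u\in N_p$, and so $N_p=G_p$.

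This proves $M\mid bD^2$. Lemma 2.2 gives $D\mid cM$. Lemma 2.1 gives the algorithm and the bound on $M$. The index is at most $M^{n^2}$. ∎

## 5. Proof of Theorem B

Let $G$ be classical, and let $J$ now denote the standard symplectic matrix.

### Preliminaries

Over $\mathbb Z$ or $\mathbb Z_p$, let $\mathcal C$ be the set of matrices $ww^{\mathsf T}\beta$ with $w$ a column vector. Here $\beta=J$ if $G=\mathrm{Sp}_n$, and $\beta$ is any alternating matrix if $G=\mathrm{SL}_n$.

Each $X\in\mathcal C$ has the form $w\lambda$, with $\lambda$ a row vector and $\lambda w=0$. Thus $X^2=0$, and $1+tX\in G$. For $\mathrm{SL}_n$, every $w\lambda$ with $w$ primitive and $\lambda w=0$ lies in $\mathcal C$: take $\beta=\mu^{\mathsf T}\lambda-\lambda^{\mathsf T}\mu$, where $\mu w=1$. In both cases $\mathcal C$ spans the Lie algebra.

Let $f\in\mathcal P_6(\mathbb Q)$ be integer-valued on $H$, and let $X\in\mathcal C$ be defined over $\mathbb Z$. Then $f(1+tMX)$ is an integer-valued polynomial in $t$ of degree at most 6. The derivative of $\binom ti$ at $0$ is $\pm1/i$. Hence $D_6\mid60M$.

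Now fix $p$, put $k=v_p(D_6)$, and let $W=\mathrm{Sym}^6(\mathbb Z_p^n)$. We view $W$ as the module of sextic forms on row vectors. By (1):

**(∗)** For $X\in\mathfrak g_p$, the element $p^kX$ acts on $W$ and on $\mathfrak g_p$ as a $\mathbb Z_p$-linear combination of elements of $H$.

We use the following theorem of Guralnick and Tiep, which depends on the classification of finite simple groups.

**(GT)** [GT, Theorems 1.1 and 1.2]. Let $V$ have dimension $n\ge3$ over an algebraically closed field of characteristic $\ell$. Suppose a finite subgroup of $\mathrm{GL}(V)$ is irreducible on $\mathrm{Sym}^6V$. Then $\ell>0$, and the group has as a normal subgroup a natural copy of $\mathrm{SL}_n(q)$, $\mathrm{SU}_n(q)$ or $\mathrm{Sp}_n(q)$, with $q$ a power of $\ell$.

**Lemma 5.1.** The $\mathbb Z_p$-algebra generated by the action of $\mathfrak g_p$ on $W$ contains $720^5\operatorname{End}(W)$.

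*Proof.* An element $w\lambda\in\mathcal C$ acts as a derivation. Its sixth power is $720\,E_{w,\lambda}$, where $E_{w,\lambda}(f)=f(\lambda)w^6$.

Given primitive $w_1$ and $\lambda_3$, choose primitive $\lambda_1$ and $w_3$ with $w_1\lambda_1,\ w_3\lambda_3\in\mathcal C$. There is $w_2\lambda_2\in\mathcal C$ such that $\lambda_1w_2$ and $\lambda_2w_3$ are units. Indeed, $w_2$ need only avoid two proper subspaces modulo $p$. These are two hyperplanes for $\mathrm{Sp}_n$, and $\ker\lambda_1$ and the line through $w_3$ for $\mathrm{SL}_n$.

The product of the three sixth powers is a unit times $720^3E_{w_1,\lambda_3}$. By polarization, the span of the $w^6$ contains $720W$. By the coefficient bound in §2, the span of the evaluations $f\mapsto f(\lambda)$ contains $720W^*$. The lemma follows. ∎

The next lemma is a standard averaging argument, of the type due to Maranda.

**Lemma 5.2.** Let $F$ be a finite group, $\nu=v_p(|F|)$ and $m>2\nu$. A map $\sigma:F\to\mathrm{GL}_n(\mathbb Z_p)$ that is multiplicative modulo $p^m$ is congruent modulo $p^{m-\nu}$ to a homomorphism.

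*Proof.* Put $\tau(g,x)=\sigma(gx)\sigma(x)^{-1}$, so $\tau(g,x)\equiv\sigma(g)\bmod p^m$. Let $\sigma'(g)=\mathbb E_x\,\tau(g,x)$ be the average over $x\in F$. Then $\sigma'\equiv\sigma\bmod p^{m-\nu}$. Since $\tau(gh,x)=\tau(g,hx)\tau(h,x)$,
$$\begin{aligned}\sigma'(gh)-\sigma'(g)\sigma'(h)={}&\mathbb E_x\big[(\tau(g,hx)-\sigma(g))(\tau(h,x)-\sigma(h))\big]\\&-(\sigma'(g)-\sigma(g))(\sigma'(h)-\sigma(h)).\end{aligned}$$
So $\sigma'$ is multiplicative modulo $p^{2(m-\nu)}$, and $2(m-\nu)>m$. Iterate and pass to the limit. ∎

### The case $k=0$

Here $p\ge7$ by Lemma 2.2. By (∗) and Lemma 5.1, the reduction $\overline H$ of $H$ modulo $p$ is absolutely irreducible on $W/pW$. By (GT), $\overline H$ has an irreducible normal subgroup $E$ generated by transvections. By the Zalesskii–Serezhkin theorem [DFH1, Theorem 3.2], such a subgroup of $\mathrm{GL}_n(\mathbb F_p)$ is $\mathrm{SL}_n(\mathbb F_p)$ or a conjugate of $\mathrm{Sp}_n(\mathbb F_p)$.

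Suppose $G=\mathrm{SL}_n$ and $E$ is symplectic. The matrices $t-1$, for transvections $t\in E$, span an $\overline H$-stable conjugate of $\mathfrak{sp}_n(\mathbb F_p)$. By (∗) this is an ideal of $\mathfrak{sl}_n(\mathbb F_p)$. That is impossible, since proper ideals are central.

Hence $\overline H=G(\mathbb F_p)$ in all cases. For odd $p$ this implies $p\nmid M$, by [DFH1, Theorem 2.13] applied to $\mathrm{cl}(H)$.

### The case $k\ge1$

Put
$$j=\begin{cases}2k+1,&p>2n,\\2k+4n^2,&p\le2n,\end{cases}\qquad s=2k+v_p(1440n).$$
Then $s=2k$ if $p>2n$, and $s\le2k+n+5$ always. So $s<j$.

Say that an element has *depth* $i$ if it lies in $G_p(p^i)\setminus G_p(p^{i+1})$. Taking a $p$th power raises the depth by one if $i\ge2$, or if $i\ge1$ and $p$ is odd. Likewise, a closed subgroup that covers $G_p(p^i)/G_p(p^{i+1})$ for some $i\ge2$ covers all later layers, and so contains $G_p(p^i)$.

**Step 1: $H_p$ has an element of depth $j$.** Suppose not. Let $F$ be the image of $H_p$ modulo $p^{j+1}$, and let $\nu=v_p(|F|)$. There are no elements of depth $2,\dots,j$. So $F$ embeds in $\mathrm{GL}_n(\mathbb Z/p^2)$, and $\nu\le3n^2/2$.

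If $p>2n$, then in fact $\nu=0$. There is now no element of depth 1 either, so $F$ embeds in $\mathrm{GL}_n(\mathbb F_p)$. Suppose $1+Y\in H_p$ had nontrivial unipotent reduction. Then $Y^p\equiv0\bmod p^2$, and
$$(1+Y)^p\equiv1+pY\big(1+\tfrac{p-1}2Y+\cdots\big)\pmod{p^2}.$$
The bracket is invertible, so this element has depth 1, which is excluded.

By Lemma 5.2, some finite subgroup of $\mathrm{GL}_n(\mathbb Z_p)$ has the same image as $H_p$ modulo $p^{j+1-\nu}$. By (GT) in characteristic zero and Maschke's theorem, its commutant in $\operatorname{End}(W)$ has rank at least 2. The commutant is saturated, so it contains an operator $T$ that is not scalar modulo $p$.

By (∗) and Lemma 5.1, $T$ commutes with $720^5\operatorname{End}(W)$ modulo $p^{j+1-\nu-k}$. But $j+1-\nu-k>5v_p(720)$. For $p>2n$ the right side is 0, and for $p\le2n$ the left side exceeds $5n^2/2>20$. So $T$ is scalar modulo $p$, a contradiction.

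**Step 2: $H_p\ge G_p(p^{j+s})$.** The map $1+p^jY\mapsto Y$ identifies $G_p(p^j)/G_p(p^{2j})$ with $\mathfrak g_p/p^j\mathfrak g_p$. Let $U\subseteq\mathfrak g_p$ be the lattice corresponding to the image of $H_p\cap G_p(p^j)$. It is $H$-stable, and by Step 1 it contains some $Y\notin p\mathfrak g_p$. By (∗), it contains
$$p^{2k}[X,[X,Y]]=-2p^{2k}\operatorname{tr}(XY)\,X\qquad(X\in\mathcal C).$$

We claim that the span of the elements $\operatorname{tr}(XY)X$ contains $720n\,\mathfrak g_p$. By elementary divisors, it suffices to find, for each surjective linear form $\ell:\mathfrak g_p\to\mathbb Z_p$, an $X\in\mathcal C$ with
$$v_p\big(\operatorname{tr}(XY)\,\ell(X)\big)\le v_p(720n).$$

The dual lattice of $\mathfrak g_p$ for the trace form lies in $\frac1n\mathfrak g_p$. (For $\mathrm{Sp}_n$ it lies in $\frac12\mathfrak g_p$, and $n$ is even.) Since $\mathcal C$ spans $\mathfrak g_p$, there are $X_0,X_1\in\mathcal C$ with $v_p(\operatorname{tr}(X_0Y))\le v_p(n)$ and $\ell(X_1)$ a unit.

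Interpolating $w$ and $\beta$ linearly gives a curve $X(t)$ in $\mathcal C$, of degree at most 3, through $X_0$ and $X_1$. By Gauss's lemma, the polynomial $\operatorname{tr}(X(t)Y)\,\ell(X(t))$ has a coefficient of valuation at most $v_p(n)$. Its degree is at most 6, so it takes a value of valuation at most $v_p(720n)$ on $\mathbb Z_p$. This proves the claim.

Thus $U\supseteq p^s\mathfrak g_p$. As $s<j$, the group $H_p$ covers $G_p(p^{j+s})/G_p(p^{j+s+1})$, and Step 2 follows.

**Step 3: passing to $N_p$.** Put $a=j+s+v_p(n!)$. Every element of $G_p(p^a)$ is an $n!$th power in the pro-$p$ group $G_p(p^{j+s})\le H_p$. By Lemma 4.1(i), $N_p$ contains all commutators of elements of $G_p(p^a)$.

The commutator of $\exp(p^aX)$ and $\exp(p^aY)$ is $1+p^{2a}[X,Y]$ modulo $p^{3a}$. Also $[\mathfrak g_p,\mathfrak g_p]\supseteq2\mathfrak g_p$ and $a\ge2$. Hence $N_p\ge G_p(2p^{2a})$, and
$$v_p(M)\le2a+v_p(2)\le\begin{cases}8k+2\le10k,&p>2n,\\8k+8n^2+4n+11\le8k+11n^2,&p\le2n.\end{cases}$$

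This proves $M\mid c_nD_6^{10}$. The statement about primes $p\ge7$ follows from the case $k=0$ and from $D_6\mid60M$. The remaining statements follow from Lemma 2.1, with $r=O(n^{12})$, and from $\log c_n=O(n^3)$. ∎

## 6. Proof of Theorem C

Babai, Beals and Seress [BBS] give randomized polynomial-time algorithms, with the stated oracles, for order and constructive membership in matrix groups over finite fields of odd characteristic. Babai [Ba] generates nearly uniform random elements of a finite black-box group in polynomial time. We combine these with the usual recursion on congruence kernels.

Compute $\widehat M$ by Theorem A and factor it. It has polynomial bit length. Given $m\mid\widehat M$, we find the order of $H\bmod m$ as follows.

Choose a chain $1=m_0\mid m_1\mid\dots\mid m_t=m$ with prime ratios. Let $K_i$ be the kernel of reduction modulo $m_i$ on $H\bmod m$, and put $p=m_{i+1}/m_i$. The group $K_i/K_{i+1}$ embeds explicitly in $\mathrm{GL}_n(\mathbb F_p)$ if $p\nmid m_i$, and in $(M_n(\mathbb F_p),+)$ otherwise.

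Given generators of $K_i$, we can therefore compute $|K_i/K_{i+1}|$ and solve constructive membership in this quotient. In the additive case we use linear algebra. In the other case we use [BBS] for $p\ge5$ and enumeration for $p\le3$.

To generate $K_{i+1}$, take a nearly uniform $x\in K_i$. Express its image as a straight-line program in the images of the generators, and evaluate that program in $K_i$ to get $y$. The element $y$ depends on $x$ only through its image. So $xy^{-1}$ is nearly uniform in $K_{i+1}$. A sample of $O(n^2\log m+\log(t/\eta))$ such elements generates $K_{i+1}$ with probability at least $1-\eta/t$.

We thus obtain $\delta(m)=[G(\mathbb Z/m):H\bmod m]$ in polynomial time, using the standard formula for $|G(\mathbb Z/m)|$. The three problems are now solved as follows.

- The index is $[\Gamma:\mathrm{cl}(H)]=\delta(\widehat M)$.
- We have $\delta(m)=\delta(\widehat M)$ exactly when $M\mid m$. So we find $M$ by removing prime factors from $\widehat M$, one at a time, while $\delta$ is unchanged.
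- An element $g\in\Gamma$ lies in $\mathrm{cl}(H)$ exactly when adjoining it to $H$ leaves $\delta(\widehat M)$ unchanged.

Shor's algorithms supply both oracles in quantum polynomial time. ∎

## 7. Proof of Theorem D

Use the diagonal torus of the classical group $G$. For a root $\alpha$, let $x_\alpha(t)=1+te_\alpha$ be the root subgroup, $\iota_\alpha:\mathrm{SL}_2\to G$ the root homomorphism, and $\alpha^\vee$ the coroot. By Tits [Ti], the elements $x_\alpha(N)$, as $\alpha$ runs over all roots, generate a finite-index subgroup of $\Gamma$ for every $N\ge1$.

Let $N>2$ satisfy $\gcd(N,\varphi(N))=1$, so $N$ is odd and squarefree. Let $z$ be prime to $N$. Choose $z'$ with $zz'\equiv1\bmod N^4$ and put
$$g_z=\begin{pmatrix}z&N^2\\(zz'-1)/N^2&z'\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z).$$
Then $g_z\equiv\operatorname{diag}(z,z^{-1})\bmod N^2$. Let $H_{N,z}$ be generated by all the $x_\alpha(N)$, together with $\iota_\alpha(g_z)$ for the simple roots $\alpha$. It has finite index, and its generators are computable in polynomial time without factoring $N$.

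**Lemma 7.1.** The level of $H=H_{N,z}$ is $N^2/\gcd(N,o(z))$, where $o(z)$ is the order of $z$ modulo $N^2$.

*Proof.* The closure $\widehat H$ contains $x_\alpha(N\mathbb Z_p)$ in each factor $G_p$. For $p\nmid N$ these groups generate $G_p$. For $p\mid N$, use the identity
$$\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}=\begin{pmatrix}1&0\\y/u&1\end{pmatrix}\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}\begin{pmatrix}1&x/u\\0&1\end{pmatrix},\qquad u=1+xy,$$
with $x,y\in p\mathbb Z_p$. It shows that $\widehat H$ contains $\alpha^\vee(1+p^2\mathbb Z_p)$. The Gauss decomposition then gives $G_p(p^2)\le\widehat H$. So $M\mid N^2$. Also $N\mid M$, because $H$ is diagonal modulo $N$.

The simple coroots identify the diagonal subgroup of $G(\mathbb Z/N^2)$ with $((\mathbb Z/N^2)^\times)^l$, where $l$ is the rank. The image of $H$ modulo $N^2$ is
$$\langle z\rangle^l\ltimes\Big(1+N\sum_\alpha\mathbb Ze_\alpha\Big).$$
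For $p\mid N$, this contains the kernel of reduction modulo $N^2/p$ exactly when $1+N^2/p\in\langle z\rangle$. The Sylow $p$-subgroup of $(\mathbb Z/N^2)^\times$ has order $p$, so this happens exactly when $p\mid o(z)$. ∎

**Proof of (1).** Take $N=p>2d+1$ and $z$ of order $p-1$ modulo $p^2$. Then $M=p^2$. The group $H_p$ contains every $x_\alpha(p\mathbb Z_p)$. It also contains $\alpha^\vee(\zeta)$ for every simple $\alpha$ and every $\zeta\in\mathbb Z_p$ with $\zeta^{p-1}=1$.

Let $f\in\mathcal P_d(\mathbb Q)$ be integer-valued on $H$. The polynomials $f(x_\alpha(pt))$ and $t^df(\alpha^\vee(t))$ have degree at most $2d$. They are $p$-integral at $p-1>2d$ points that are distinct modulo $p$, so their coefficients are $p$-integral. The root vectors and simple coroots span $\mathfrak g$. Hence $v_p(D_d)\le1$, and Lemma 2.2 gives $D_d\mid cp$.

**Proof of (2).** Let $N=p_1p_2$ be an RSA modulus. If $z$ is an $N$th power, then $o(z)\mid\varphi(N)$, so $H_{N,z}$ has level $N^2$. If $z$ is uniformly random, then $H_{N,z}$ has level $N$ with probability $(1-1/p_1)(1-1/p_2)$.

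The supposed algorithm outputs at least $N^2$ at level $N^2$. At level $N$ it outputs at most $cN^{2-\varepsilon}$, which is less than $N^2$ for large $N$. It would therefore violate DCR.

**Proof of (3).** For any $N$, the group generated by the $x_\alpha(N)$ is trivial modulo $N$. Its index is therefore a multiple of $|G(\mathbb Z/N)|$, and hence of $\varphi(N)$. By Theorem A the index has $O(\log N)$ bits. Such a multiple of $\varphi(N)$ factors $N$ in randomized polynomial time, by Miller's method [Mi]. ∎

## References

- [Ba] L. Babai, *Local expansion of vertex-transitive graphs and random generation in finite groups*, STOC 1991.
- [BBS] L. Babai, R. Beals, Á. Seress, *Polynomial-time theory of matrix groups*, STOC 2009.
- [Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
- [Br] E. Breuillard, *Approximate subgroups and super-strong approximation*, arXiv:1407.3158.
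- [DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-$p$ Groups*, 2nd ed., Cambridge, 1999.
- [DFH1] A. Detinko, D. Flannery, A. Hulpke, *Zariski density and computing in arithmetic groups*, Math. Comp. 87 (2018); arXiv:1611.05921.
- [DFH2] Same authors, *Algorithms for experimenting with Zariski dense subgroups*, arXiv:1711.02147.
- [DFH3] Same authors, *The strong approximation theorem and computing with linear groups*, arXiv:1905.02683.
- [DFH4] Same authors, *Zariski density and computing with $S$-integral groups*, arXiv:2303.06236.
- [DFH5] Same authors, *Algorithms for experimenting with Zariski dense matrix groups over number fields*, arXiv:2605.23798.
- [FL] T. Finis, E. Lapid, *An approximation principle for congruence subgroups*, J. Eur. Math. Soc. 20 (2018); arXiv:1308.3604.
- [GT] R. Guralnick, P. H. Tiep, *Symmetric powers and a problem of Kollár and Larsen*, Invent. Math. 174 (2008); arXiv:0810.0853.
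- [KB] R. Kannan, A. Bachem, *Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix*, SIAM J. Comput. 8 (1979).
- [LP] M. Larsen, R. Pink, *Finite subgroups of algebraic groups*, J. Amer. Math. Soc. 24 (2011).
- [Mi] G. Miller, *Riemann's hypothesis and tests for primality*, J. Comput. System Sci. 13 (1976).
- [MVW] C. Matthews, L. Vaserstein, B. Weisfeiler, *Congruence properties of Zariski-dense subgroups I*, Proc. London Math. Soc. 48 (1984).
- [Pa] P. Paillier, *Public-key cryptosystems based on composite degree residuosity classes*, EUROCRYPT 1999.
- [Se] J.-P. Serre, *Un critère d'indépendance pour une famille de représentations $\ell$-adiques*, Comment. Math. Helv. 88 (2013).
- [St] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).
- [Ti] J. Tits, *Systèmes générateurs de groupes de congruence*, C. R. Acad. Sci. Paris Sér. A 283 (1976).
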